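\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\ag}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}

\title[Symmetries of trivial ODEs of mixed order]{Symmetries of trivial ODEs of mixed order\\ via the space of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Doubrov and Zelenko that the symmetry algebras of first and second kind of the system $y^{(k)}=z^{(l)}=0$, $2\le k<l$, are finite-dimensional and equal to the Sternberg prolongations of the symmetry algebras of two rational curves in Grassmann varieties. The isomorphism is the projection to the space of solutions. Finite-dimensionality comes from the symmetry of second derivatives and the fact that a non-zero polynomial of degree less than $l$ cannot have $l$ roots.
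\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main result of Doubrov and Zelenko~\cite[Theorem~3]{dz} on the system
\begin{equation}\label{ode}
y^{(k)}(x)=0,\quad z^{(l)}(x)=0,\qquad 2\le k<l.
\end{equation}
They attach to it two exterior differential systems (EDS), with symmetry algebras $\g^{I}_{k,l}$ and $\g^{II}_{k,l}$. Their theorem identifies these algebras with the Sternberg prolongations of two subalgebras of $\gl(k+l,\R)$, and asserts that the prolongations are finite-dimensional.

The proof in~\cite{dz} passes through Tanaka theory~\cite{tan}, extended to non-fundamental graded nilpotent Lie algebras. It also needs an algebraic description of the two subalgebras and a comparison of the Tanaka and Sternberg prolongations. Finite-dimensionality is read off from an explicit computation of all symmetries. The recent paper~\cite{dz26} treats any number of equations and obtains finiteness from a generalization of Tanaka's criterion combined with the rank one criterion of Spencer~\cite{spencer}. For finiteness of point symmetries, see also~\cite[Appendix~A]{ks}. We use none of these results. Two observations replace them.

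The first is that a symmetry descends to a vector field $\xi$ on the vector space $V$ of solutions, and that the symmetry condition is a single linear relation on the differential of $\xi$. This relation says that the differential is everywhere an infinitesimal symmetry of a certain curve $W(x)$ of subspaces of $V$. For polynomial $\xi$, this is the definition of the Sternberg prolongation.

The second is that, after one differentiation, the same relation gives $\p_w^2\xi\in W(x)$ for $w\in W(x)$. Directional derivatives commute, and any $l$ of the spaces $W(x)$ intersect in zero. This forces $\xi$ to be a polynomial of bounded degree.

Some of the ideas are borrowed. Viewing the EDS as a field of curves of subspaces on the solution space is due to Doubrov and Zelenko \cite[Section~7]{dz}, \cite{quasi}, who use it for non-linear equations. The link between prolongations and automorphisms of flat structures is classical, as is the symmetrization argument in Lemma~\ref{lem:second}; see~\cite{stern}, and~\cite{fh} for cone structures. Bounding the degree of a symmetry separately along a spanning set of directions appears, for flat second order PDEs, in Sukhov~\cite{sukhov}.

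Section~\ref{sec:eds} rewrites both EDS in terms of solutions. In Section~\ref{sec:sym} we derive the equation for symmetries and bound their degree, and in Section~\ref{sec:stern} we deduce the theorem. Section~\ref{sec:other} lists other EDS covered by the same proof.

\section{The two EDS in terms of solutions}\label{sec:eds}

The equation manifold $\E$ of~\eqref{ode} has coordinates $x$, $y_0,\dots,y_{k-1}$, $z_0,\dots,z_{l-1}$. It carries the distributions
\begin{align*}
E&=\Big\langle \p_x+\sum_{i=1}^{k-1}y_i\p_{y_{i-1}}+\sum_{j=1}^{l-1}z_j\p_{z_{j-1}}\Big\rangle,\\
F&=\langle \p_{y_r},\dots,\p_{y_{k-1}},\ \p_{z_s},\dots,\p_{z_{l-1}}\rangle,
\end{align*}
where $1\le r<k$ and $1\le s<l$. A smooth vector field $S$ \emph{preserves} a distribution $D$ if $[S,D]\subset D$.

\begin{dfn}[\cite{dz}]
The algebra $\g^{I}_{k,l}$ of \emph{symmetries of first kind} consists of the vector fields preserving $E$ and $F$, where $(r,s)=(1,1)$. The algebra $\g^{II}_{k,l}$ of \emph{symmetries of second kind} consists of those preserving $E$ and $E\oplus F$, where $(r,s)=(k-1,l-1)$.
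\end{dfn}

We keep $r$ and $s$ arbitrary and so treat both kinds at once.

Let $V$ be the space of solutions of~\eqref{ode}, that is, of pairs $v=(p,q)$ of polynomials in $t$ with $\deg p<k$ and $\deg q<l$. In the basis $e_i=(t^i/i!,0)$, $f_j=(0,t^j/j!)$ the operator $X=d/dt$ acts by $Xe_i=e_{i-1}$, $Xf_j=f_{j-1}$, $Xe_0=Xf_0=0$. For $x\in\R$ put
\[
W(x)=\{(p,q)\in V\mid (t-x)^r\text{ divides }p,\ (t-x)^s\text{ divides }q\}.
\]
By Taylor's formula,
\[
W(x)=e^{-xX}W(0),\qquad W(0)=\langle e_r,\dots,e_{k-1},f_s,\dots,f_{l-1}\rangle .
\]
The formulas $y_i=p^{(i)}(x)$, $z_j=q^{(j)}(x)$ identify $\E$ with $\R\times V$. From now on we use the coordinates $(x,v)$, in which
\[
E=\langle\p_x\rangle,\qquad F_{(x,v)}=W(x)\subset V=T_vV.
\]

We need three properties of these subspaces.
\begin{enumerate}
\item[(W1)] \emph{The image of $XW(x)$ in $V/W(x)$ has dimension $2$.} It suffices to check this at $x=0$, where the image has the basis $e_{r-1},f_{s-1}$.
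\item[(W2)] \emph{If $x_1,\dots,x_l$ are distinct, then $W(x_1)\cap\dots\cap W(x_l)=0$.} Both components of a common element have degree less than $l$ and vanish at $l$ points.
\item[(W3)] \emph{For any open interval $I$, the spaces $W(x)$, $x\in I$, span $V$.} Their span contains $((t-x)^{k-1},0)$ and $(0,(t-x)^{l-1})$ for $x\in I$, and hence all derivatives of these vectors with respect to $x$.
\end{enumerate}

\section{The equation for symmetries}\label{sec:sym}

We work on $I\times U$, where $I\subset\R$ is an open interval and $U\subset V$ is a connected open set. This covers global symmetries as well as germs. A vector field on $U$ is a smooth map $\xi\colon U\to V$. We write $d_v\xi\in\gl(V)$ for its differential at $v$, and $\p_w$ for the derivative with respect to $v$ in the direction $w\in V$.

Consider the following condition on $\xi$ and a smooth function $a$ on $I\times U$:
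\begin{equation}\label{main}
\p_w\xi(v)+a(x,v)Xw\in W(x)\quad\text{for all } x\in I,\ v\in U,\ w\in W(x).
\end{equation}

\begin{lem}\label{lem:second}
If~\eqref{main} holds, then for all $u,w\in W(x)$ and $v\in U$
\[
\p_ua(x,v)=0,\qquad \p_u\p_w\xi(v)\in W(x).
\]
\end{lem}
\begin{proof}
Differentiating~\eqref{main} in the direction $u$, with $x$ and $w$ fixed, gives
\begin{equation}\label{diff}
\p_u\p_w\xi+(\p_ua)Xw\in W(x).
\end{equation}
Exchange $u$ and $w$ and subtract:
\[
(\p_ua)Xw-(\p_wa)Xu\in W(x).
\]
Given $u$, by (W1) we can choose $w$ with $Xw\notin W(x)+\R Xu$. Hence $\p_ua=0$, and the second claim follows from~\eqref{diff}.
\end{proof}

\begin{prop}\label{prop:sym}
For a vector field $S$ on $I\times U$ the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ preserves $E$ and $F$;
\item[(b)] $S$ preserves $E$ and $E\oplus F$;
\item[(c)] $S=a(x,v)\p_x+\xi(v)$, where $a$ and $\xi$ satisfy~\eqref{main}.
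\end{enumerate}
\end{prop}
\begin{proof}
Write $S=a\p_x+\xi$ with $\xi$ taking values in $V$. Then $S$ preserves $E$ if and only if $\xi$ does not depend on $x$. Assume this. The distribution $F$ is spanned by the fields $w=e^{-xX}w_0$ with $w_0\in W(0)$, and
\[
[S,w]=-(\p_wa)\,\p_x-(\p_w\xi+aXw).
\]
These brackets lie in $E\oplus F$ exactly when~\eqref{main} holds. In that case $\p_wa=0$ by Lemma~\ref{lem:second}, so they lie in $F$.
\end{proof}

\begin{prop}\label{prop:poly}
If~\eqref{main} holds, then $\xi$ is a polynomial of degree at most $(k+l)(2l-1)$.
\end{prop}
\begin{proof}
Fix $x\in I$ and $w\in W(x)$. Take distinct points $x_1,\dots,x_l\in I$ and put $w_i=e^{(x-x_i)X}w\in W(x_i)$. By Lemma~\ref{lem:second}, the map $\p_{w_i}^2\xi$ takes values in the subspace $W(x_i)$, and therefore so do all its derivatives. Since directional derivatives commute, (W2) gives
\[
\p_{w_1}^2\cdots\p_{w_l}^2\,\xi(v)\in W(x_1)\cap\dots\cap W(x_l)=0.
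\]
Letting all $x_i$ tend to $x$, we obtain $\p_w^{2l}\xi=0$.

By (W3), $V$ has a basis consisting of such vectors $w$. In the corresponding $k+l$ coordinates, a partial derivative of order greater than $(k+l)(2l-1)$ involves some coordinate at least $2l$ times, so it annihilates $\xi$. As $U$ is connected, the claim follows.
\end{proof}

\section{Identification with the Sternberg prolongation}\label{sec:stern}

The \emph{Sternberg prolongation} of a subalgebra $\ag\subset\gl(V)$ is the Lie algebra of polynomial vector fields
\[
V\oplus\bigoplus_{i\ge0}\big(S^{i+1}(V^*)\otimes V\big)\cap\big(S^{i}(V^*)\otimes\ag\big).
\]
In other words, it consists of all polynomial vector fields $\xi$ such that $d_v\xi\in\ag$ for every $v\in V$.

Let $\gamma$ be the closure of the orbit $\{e^{-xX}W(0)\mid x\in\R\}$ in the Grassmann variety. Let $\ag$ be the Lie algebra of the subgroup of $GL(V)$ preserving $\gamma$. For $(r,s)=(1,1)$ and $(r,s)=(k-1,l-1)$ these are, by definition, the curves $\gamma^{I}$, $\gamma^{II}$ and the algebras $\ag^{I}_{k,l}$, $\ag^{II}_{k,l}$ of~\cite{dz}.

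The next lemma writes out the condition that $A\in\gl(V)$ is tangent to $\gamma$.

\begin{lem}\label{lem:curve}
An operator $A\in\gl(V)$ belongs to $\ag$ if and only if for each $x\in I$ there is $c\in\R$ such that
\begin{equation}\label{tangent}
(A+cX)W(x)\subset W(x).
\end{equation}
This number $c=c(x,A)$ is unique, polynomial in $x$ and linear in $A$.
\end{lem}
\begin{proof}
Put $A_x=e^{xX}Ae^{-xX}$, which is polynomial in $x$. Then~\eqref{tangent} reads $(A_x+cX)W(0)\subset W(0)$. Applying this to $e_r$ shows that $-c$ must be the coefficient of $e_{r-1}$ in $A_xe_r$, which proves the last statement. With this value of $c$, condition~\eqref{tangent} is a system of polynomial equations in $x$. So we may assume $I=\R$.

Regard $V$ as the space of pairs of binary forms of degrees $k-1$ and $l-1$. For a non-zero linear form $\lambda$, consider the subspace of pairs whose components are divisible by $\lambda^r$ and $\lambda^s$ respectively. These subspaces form one orbit of $SO(2)$, and the $W(x)$ are dense among them. Thus $\gamma$ is this orbit, a compact submanifold of dimension at most one.

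The tangent space to the Grassmann variety at $W$ is $\Hom(W,V/W)$. The flow $e^{\tau A}$ is generated by the vector field whose value at $W$ is $w\mapsto Aw\bmod W$. For $A=X$ this field is tangent to $\gamma$, and by (W1) it spans the tangent line at each $W(x)$. Hence~\eqref{tangent} says that the field of $A$ is tangent to $\gamma$ at $W(x)$. By density, this holds for all $x$ if and only if the field is tangent to all of $\gamma$, that is, if and only if $e^{\tau A}$ preserves $\gamma$.
\end{proof}

\begin{thm}[{\cite[Theorem~3]{dz}}]\label{thm:main}
For $2\le k<l$, the Sternberg prolongations of $\ag^{I}_{k,l}$ and $\ag^{II}_{k,l}$ are finite-dimensional. The projection $a\p_x+\xi\mapsto\xi$ maps $\g^{I}_{k,l}$ and $\g^{II}_{k,l}$ isomorphically onto them.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:sym}, the symmetries of either kind are the fields $a\p_x+\xi$ satisfying~\eqref{main}. By Lemma~\ref{lem:curve} applied to $A=d_v\xi$, condition~\eqref{main} is equivalent to
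\[
d_v\xi\in\ag,\qquad a(x,v)=c(x,d_v\xi)\qquad\text{for all }x\in I,\ v\in U.
\]
So the projection is a bijection from the symmetry algebra onto the space of smooth vector fields $\xi$ on $U$ with $d_v\xi\in\ag$ for all $v\in U$. It preserves brackets, because $\xi$ does not depend on $x$.

By Proposition~\ref{prop:poly}, all these fields $\xi$ are polynomials of bounded degree. For a polynomial field, the condition $d_v\xi\in\ag$ holds on $U$ if and only if it holds on $V$. Hence this space is the Sternberg prolongation of $\ag$, and it is finite-dimensional.
\end{proof}

The proof neither uses nor reproduces the bases of $\g^{I}_{k,l}$ and $\g^{II}_{k,l}$ listed in~\cite[Propositions~1 and~2]{dz}. The following examples show how some of their elements look on $V$.

\begin{ex}
Take the first kind with $k=2$. The point symmetry $y\p_x$ projects to the quadratic field $\xi(p,q)=-(pp',pq')$, with $a=p(x)$. The point symmetry $y^{l-1}\p_z$ projects to $\xi(p,q)=(0,p^{l-1})$, with $a=0$. So the bound in Proposition~\ref{prop:poly}, although not sharp, has to grow with $l$.
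\end{ex}

\begin{ex}
Take the second kind with $(k,l)=(2,3)$. The symmetry obtained by prolonging $z_1\p_x+\tfrac12z_1^2\p_z$ projects to $\xi(p,q)=-\big(p'q',\tfrac12(q')^2\big)$, with $a=q'(x)$.
\end{ex}

\section{Other kinds of EDS}\label{sec:other}

The argument used only the inequalities $k\le l$, $1\le r<k$ and $1\le s<l$. It therefore proves Theorem~\ref{thm:main} also for the EDS of any shift $\delta$ with $2-k\le\delta\le l-2$, as defined in~\cite[Section~8]{dz}, including the case $k=l$. One takes $(r,s)=(1,1+\delta)$ for $\delta\ge0$ and $(r,s)=(1-\delta,1)$ for $\delta<0$.

It applies equally to trivial systems of $m\ge2$ equations of orders $k_1,\dots,k_m$ (compare~\cite[Section~5]{dz26}). Here $W(x)$ consists of the solutions whose $i$-th component is divisible by $(t-x)^{r_i}$, where $1\le r_i<k_i$. One replaces $l$ by $\max k_i$ and $k+l$ by $\dim V$. The dimension in (W1) becomes $m$, and Lemma~\ref{lem:second} only needs it to be at least two.

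This last condition cannot be dropped. For the single equation $y''=0$ we have $\gamma=\R P^1$ and $\ag=\gl(2,\R)$. The Sternberg prolongation then contains every polynomial vector field on the plane, whereas the point symmetry algebra is $\mathfrak{sl}(3,\R)$.

\end{document}
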